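# Dilepton production in ultra-peripheral heavy-ion collisions to all orders in the nuclear charges

Claude

*Autonomous unpublished manuscript*

## Abstract

Event generators for dilepton production in ultra-peripheral collisions (UPCs), such as Upcgen, take one photon from each nucleus. For lead $Z\alpha\simeq0.6$, and published values of the omitted Coulomb corrections range from below 1% to about 20%. We extend the equivalent photon calculation to any number of photons from both nuclei. The nuclear form factor, the impact parameters, the photon polarizations and an arbitrary lepton anomalous magnetic moment are retained. We prove a bound on the sum of all multiphoton terms that is uniform in the photon energies. For thin Lorentz-contracted fields we obtain the all-order pair spectrum in closed form. At leading order in the thickness, the relative correction in Pb–Pb collisions is positive and at most $3\times10^{-4}$ for muons with $p_T>4$ GeV. For the total ditau cross section it is negative and at most $1.3\times10^{-4}$ in magnitude.

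**METHOD SUMMARY**

*Nature of problem:* Precision dimuon and tau $g-2$ measurements need control of multiphoton exchange between the leptons and both ions, in the presence of cuts and impact-parameter selections.

*Solution method:* A change of light-front variable absorbs the field of one nucleus exactly. Pair creation becomes a unitary evolution whose source is proportional to both field strengths.

*Additional comments:* All results are analytic. No program was written or run.

## 1. Introduction

Heavy ions that pass each other without touching interact through their electromagnetic fields. At collider energies these fields act as beams of almost real photons, which readily create lepton pairs. The dimuon cross section has been measured to about 2% [1], and ditau production is used to constrain the anomalous magnetic moment $a_\tau$ [2].

The Upcgen generator of Burmasov, Kryshen, Bühler and Lavicka [3] combines form-factor photon fluxes with polarized $\gamma\gamma\to\ell\ell$ cross sections for arbitrary $a_\ell$. Like SuperChic [4], it exceeds the central dimuon data by about 10%. Later work added next-to-leading-order radiative corrections [5] and the loss of exclusivity through electromagnetic dissociation [6]. In these predictions the pair still absorbs one photon from each ion. Further photons, known as Coulomb corrections, were left as an open issue in [3].

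Their size remains disputed. Ivanov and Melnikov [7] found a small correction to the total muon photoproduction cross section on one nucleus. For two nuclei, Hencken, Kuraev and Serbo [8] estimated a suppression by $(Zα/mR)^2$, where $m$ is the lepton mass and $R$ the nuclear radius. Jentschura and Serbo [9] supported this with a leading-logarithmic calculation. In contrast, Zha and Tang [10] obtained a reduction of about 20% in the ATLAS acceptance, and a calculation of December 2026 reports 11–19% [11].

All-order results are available in special cases. The Dirac equation for two infinitely thin nuclei was solved in terms of transverse integrals [12], and the relation of that retarded solution to inclusive yields was explained in [13]. Fedotov and Mironov [14] treated scalar pairs created by a delta pulse meeting a plane wave. Ilderton [15] treated one photon meeting a delta pulse.

This article gives three results that, to our knowledge, are new:

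- a bound on all multiphoton terms from both nuclei at finite thickness and arbitrary $a_\ell$, Eq. (12), which proves the power suppression anticipated in [8] within the equivalent photon approximation;
- an elementary all-order formula for the pair spectrum in thin fields, Eq. (21);
- the leading correction differential in the lepton momenta and the polarization angle, including the term that involves extra photons from both nuclei, Eq. (23).

## 2. Theoretical framework

Section 2.1 specifies the fields and the approximation. Section 2.2 derives the evolution equation, and Section 2.3 proves the bound. The closed form is obtained in Section 2.4 and expanded in Section 2.5. Section 2.6 gives the size of the effect at the LHC.

### 2.1. Nuclear fields and photon flux

Two identical nuclei move along $\pm z$ with Lorentz factor $\gamma\gg1$ and act as classical sources. We set their velocities to one but keep their finite thickness. Let $u=(t-z)/2$ and $w=(t+z)/2$, and let $\mathbf b_i$ be the transverse position relative to nucleus $i$. Let $V(r)$ be the potential energy of the negative lepton in the nuclear rest frame.

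Nucleus 1 adds $\gamma(1-\alpha_z)V\big((b_1^2+4\gamma^2u^2)^{1/2}\big)$ to the Dirac Hamiltonian, and nucleus 2 adds its mirror image. A gauge transformation removes both terms and shifts the transverse momentum to $\mathbf P+\mathbf A_1(u)+\mathbf A_2(w)$, where

$$\mathbf A_i(u)=\int_{2\gamma u}^{\infty}dz\,\nabla_{\mathbf b_i}V\Big(\sqrt{b_i^2+z^2}\Big).\tag{1}$$

The potentials vanish in the future, so $\mathbf P$ is the observed momentum. We write $m_T^2=P^2+m^2$ and

$$\boldsymbol\Delta_i=\mathbf A_i(-\infty),\qquad \hat{\boldsymbol\Delta}_i(k)=-\int du\,e^{2iku}\mathbf A_i'(u).\tag{2}$$

Both vectors are real and parallel to $\mathbf b_i$. The magnitude $\Delta_i$ is the classical momentum kick, equal to $2Z\alpha/b_i$ outside the nucleus. The quantity $\hat\Delta_i^2/(4\pi^2\alpha)$ is the usual form-factor photon flux per unit area and unit $\ln k$.

We assume, with $r^2=b^2+z^2$, that

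$$\big|\partial_z^n\,[V'(r)/r]\big|\le C_nZ\alpha\,(R^2+r^2)^{-(3+n)/2}.$$

This holds for any smooth, rapidly decreasing spherical charge density, for example the symmetrized Woods–Saxon density. Put $\rho_i=(b_i^2+R^2)^{1/2}$, $l_i=\rho_i/2\gamma$ and $\langle v\rangle=(1+v^2)^{1/2}$. Then

$$|\partial_u^n\mathbf A_i'|\le C_n\frac{Z\alpha}{\rho_i}\,l_i^{-1-n}\langle u/l_i\rangle^{-3-n},\tag{3}$$

so each field is a pulse of thickness $l_i$.

The equivalent photon approximation neglects photon transverse momenta, of order $1/R$, against $m_T$ in the elementary amplitude. **We make this approximation for every exchanged photon.** The $\mathbf b_i$ then become parameters, $\mathbf P$ is conserved, and

$$\frac{d\sigma}{d^2P\,dy_1dy_2}=\int d^2b_1\,d^2b_2\;\Gamma(|\mathbf b_1-\mathbf b_2|)\;n .\tag{4}$$

Here $y_{1,2}$ are the lepton rapidities, and $n$ is the number of pairs per unit area and per $d^2P\,dy_1dy_2$. The factor $0\le\Gamma\le1$ contains the hadronic veto and any neutron selection. The small transverse momentum of the pair is integrated over.

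Each neglected transverse gradient costs a further factor $1/(m_TR)$. This is power counting and is not part of the proof below. Section 4 tests it against a calculation that keeps the transverse dependence.

### 2.2. Elementary process with an arbitrary $a_\ell$

Choose $\alpha_z=\tau_3$, $\alpha_{x,y}=\tau_1\sigma_{1,2}$ and $\beta=\tau_1\sigma_3$, where $\tau$ and $\sigma$ are two sets of Pauli matrices. Let $\psi_\pm$ be the components with $\alpha_z=\pm1$.

The force exerted by pulse $i$ is $\mathbf A_i'/2$, and its Pauli term is

$$\frac{a_\ell}{4m}(1\mp\alpha_z)\,i\beta\boldsymbol\alpha\cdot\mathbf A_i'=-\frac{a_\ell}{4m}(1\mp\alpha_z)\,\boldsymbol\sigma\cdot(\mathbf e_3\times\mathbf A_i'),$$

with the upper sign for $i=1$. Since $\mathbf A_i$ has a fixed direction, this term is removed exactly by rotating $\psi_-$ with $U_1$ and $\psi_+$ with $U_2$, where

$$U_i=\exp\Big[\frac{ia_\ell}{2m}\,\boldsymbol\sigma\cdot(\mathbf e_3\times\mathbf A_i)\Big].$$

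The Dirac equation becomes

$$i\partial_w\psi_+=K\psi_-,\qquad i\partial_u\psi_-=K^\dagger\psi_+,\qquad K=U_2^\dagger(\boldsymbol\sigma\cdot\boldsymbol\kappa)U_1,\tag{5}$$

with $\boldsymbol\kappa=(\mathbf P+\mathbf A_1+\mathbf A_2,\,m)$. Note that $K^\dagger K=\kappa^2$ and $\det K=-\kappa^2$.

We treat $w$ as time and substitute

$$s=\int_0^u\kappa^2\,du',\qquad \psi_+=Kf(s,w).$$

This preserves the norm, $\int|\psi_+|^2du=\int|f|^2ds$, and the second equation in (5) gives $\psi_-=(i\partial_s)^{-1}f$.

Write $J=K^{-1}\partial_wK=j+i\Omega$, with the derivative taken at fixed $u$. Here $j=\partial_w\ln\kappa$, and $\Omega$ is Hermitian and traceless. The first equation in (5) becomes

$$i\partial_wf=(H_0+G)f,\qquad H_0=(i\partial_s)^{-1},\qquad G=-i(\xi\partial_s+j)+\Omega,\tag{6}$$

where $\xi=\partial_ws=2\int_0^s j\,ds'$. The operator $G$ is Hermitian because $\partial_s\xi=2j$. As usual in light-front quantization of a massive field, the evolution in $w$ is unitary. Pairs are created by a reparametrization of the line, as for a moving mirror [16], together with a spin rotation.

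We use the modes $e^{-i\nu s}/\sqrt{2\pi}$, on which $H_0=1/\nu$. At $w\to\pm\infty$ they are the Volkov waves of pulse 1. The vacuum is therefore the projector $\Pi$ on $\nu<0$, with kernel $i/[2\pi(s-s'+i0)]$. The one-body density matrix $\Pi+Q$ obeys

$$i\partial_wQ=[H_0+G,Q]+[G,\Pi],\qquad Q(-\infty)=0.\tag{7}$$

Let $X(\nu,\nu')=\langle\nu|Q|{-\nu'}\rangle$ for $\nu,\nu'>0$. In the final state $\nu=e^{y_1}/m_T$ and $\nu'=e^{y_2}/m_T$. By Wick's theorem, the inclusive lepton–antilepton spectrum is the product of the single-particle spectra plus a correlated part. The product is the combinatorial background. The correlated part is the pair yield,

$$n=\frac{\nu\nu'}{(2\pi)^2}\,\mathrm{tr}\,X^\dagger X\,\Big|_{w\to\infty},\tag{8}$$

where the trace is over spin.

Put $N=\nu+\nu'$, $h=1/\nu+1/\nu'$ and $y=(y_1-y_2)/2$. Integration by parts, using $\partial_s\xi=2j$, gives the source in (7):

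$$G_{+-}(\nu,\nu')=\frac{i}{2\pi N}\int ds\,e^{iNs}\,\partial_s\big(\Omega-ij\tanh y\big).\tag{9}$$

It is proportional to both $\mathbf A_1'$ and $\mathbf A_2'$. The first iterate of (7) is

$$X_1=\mathcal RG_{+-},\qquad(\mathcal RF)(w)=-i\int_0^\infty dv\,e^{-ihv}F(w-v).\tag{10}$$

At lowest order, $s=m_T^2u$ and $\partial_uJ$ is a bilinear form $B(\mathbf A_1',\mathbf A_2')$. The integrals in (9) and (10) then give $\hat{\boldsymbol\Delta}_i(k_i)$, with photon energies $k_{1,2}=m_T(e^{\pm y_1}+e^{\pm y_2})/2$. If $B(\hat{\boldsymbol\Delta}_1,\hat{\boldsymbol\Delta}_2)$ has eigenvalues $\zeta_B\pm i\vartheta_B$, the Born yield is

$$n_B=\frac{\vartheta_B^2+\zeta_B^2\tanh^2y}{32\pi^4\cosh^2y}.\tag{11}$$

Inserted in (4), this is the polarized two-photon cross section on which [3] is based.

### 2.3. Bound on multiphoton exchange

Define

$$\frac1{m_*}=\frac1{m_T}+\frac{|a_\ell|}{m},\qquad \epsilon_i=\frac{Z\alpha}{m_*\rho_i},\qquad\epsilon=\epsilon_1+\epsilon_2,\qquad x=m_T^2l_1l_2 .$$

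Azimuthally symmetric cuts are sensitive only to $\bar n=[n(\mathbf P)+n(-\mathbf P)]/2$.

**Theorem.** *There are constants $C$ and $\epsilon_0>0$, depending only on the constants in (3), such that for $\epsilon\le\epsilon_0$ and every $x>0$*

$$\int dy_1dy_2\,|\bar n-n_B|\le C\,\epsilon_1^2\epsilon_2^2\,\epsilon^2\,\ln(1+1/x).\tag{12}$$

*Proof.* Measure $u$, $w$, $\kappa$ and $s$ in units of $l_1$, $l_2$, $m_T$ and $m_T^2l_1$. Then $h=x(1/\nu+1/\nu')\ge4x/N$. Multiply both potentials by $\lambda\in[-1,1]$.

We write $Y\prec E$ if $|\partial_\lambda^pY|\le C\epsilon^pE$ for $p=0,1,2$. We write $Y\prec_2E$ for the same statement in the Hilbert–Schmidt norm $\|\cdot\|_2$. The symbol $D$ stands for either $\nu\partial_\nu$ or $\nu'\partial_{\nu'}$, and $w_+=\max(w,0)$. Only finitely many derivatives are needed.

*Step 1: coefficients.* For small $\epsilon_0$ we have $1/2\le\kappa\le2$. Moreover, $J=\lambda\mathbf A_2'\cdot\boldsymbol\Phi(\lambda\mathbf A_1,\lambda\mathbf A_2)$, where the $n$th derivatives of $\boldsymbol\Phi=K^{-1}\partial K/\partial\mathbf A_2$ are $O(m_*^{-n-1})$. Equation (3) and the chain rule give

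$$\partial_w^k(s\partial_s)^n\frac J\lambda\prec\frac{\epsilon_2}{\langle w\rangle^{3+k}},\qquad \partial_w^k\partial_s^{n+1}\frac J{\lambda^2}\prec\frac{\epsilon_1\epsilon_2}{\langle w\rangle^{3+k}\langle s\rangle^{3+n}}.\tag{13}$$

These derivatives are taken at fixed $s$. They differ from those at fixed $u$ by $(\partial_ws)\partial_s$ and $(\partial_\lambda s)\partial_s$. The coefficients are $O(\epsilon|s|\langle w\rangle^{-3})$ and $O(\epsilon|s|)$, and each factor $s$ is compensated by the extra $\partial_s$. The first bound in (13) also holds for $\xi/(\lambda s)$, because $\xi/s=2\int_0^1j(vs)\,dv$.

*Step 2: the source.* Acting on $e^{iNs}$, the operator $D$ equals $s\partial_s$ times $\nu/N$ or $\nu'/N$. These ratios, $\tanh y$, and all their $D$-derivatives are bounded. Each $D$ applied to (9) can thus be moved onto $\partial_sJ$ by parts, which preserves (13). One further integration by parts gains $1/N$. Hence

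$$D^n\partial_w^k\frac{G_{+-}}{\lambda^2}\prec\frac{\epsilon_1\epsilon_2}{\langle w\rangle^{3+k}N(1+N)}.\tag{14}$$

By Hilbert's inequality, the kernel $1/(\nu+\nu')$ has norm $\pi$ on $L^2(0,\infty)$. The operator norm of $G_{+-}$ is therefore at most $C\epsilon_1\epsilon_2\langle w\rangle^{-3}$.

*Step 3: the first iterate.* Let $\theta=-Dh/h$, which is again $\nu'/N$ or $\nu/N$. Since $De^{-ihv}=-\theta v\partial_ve^{-ihv}$,

$$D\,\mathcal RF=-i\int_0^\infty dv\,e^{-ihv}\,\big(D+\theta+\theta v\partial_v\big)F(w-v).\tag{15}$$

Repeating this $n$ times produces terms $v^k\partial_w^kD^{n'}F(w-v)$ with $k+n'\le n$ and bounded coefficients. Because $v\le w_++|w-v|$,

$$\int_0^\infty v^k\langle w-v\rangle^{-3-k}dv\le C(1+w_+)^k .$$

One more integration by parts in $v$ gains $1/h$, with a bounded boundary term. Thus

$$D^n\partial_w^k\frac{X_1}{\lambda^2}\prec\frac{\epsilon_1\epsilon_2(1+w_+)^n}{N(1+N)(1+h)}.$$

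Using $h\ge4x/N$, we have

$$\int\frac{d\nu\,d\nu'}{N^2(1+N)^2(1+h)^2}\le\int_0^\infty\frac{N\,dN}{(1+N)^2(N+4x)^2}\le C\ln(1+1/x).$$

With $\mathcal E=\epsilon_1\epsilon_2\sqrt{\ln(1+1/x)}$, it follows that

$$D^n\partial_w^kX_1/\lambda^2\prec_2\mathcal E(1+w_+)^n.\tag{16}$$

*Step 4: the second iterate.* Set $F_2=G_{++}X_1-X_1G_{--}$ and $X_2=\mathcal RF_2$. The operator $G$ is a multiplier times $s\partial_s$, plus another multiplier. The multipliers and their commutators with $s\partial_s$ are bounded by Step 1. Also, $s\partial_s$ commutes with $\Pi$ and acts as $-(D+1)$ in momentum space. Therefore (16) gives

$$D^n\partial_w^kF_2/\lambda^3\prec_2\epsilon_2\mathcal E\langle w\rangle^{-3}(1+w_+)^{n+1}.$$

Insert this in (10) and (15), and use

$$\int_{-\infty}^w\frac{(1+w'_+)^2+(w-w')(1+w'_+)}{\langle w'\rangle^{3}}\,dw'\le C(1+w_+).$$

The result is

$$X_2/\lambda^3\prec_2\epsilon_2\mathcal E,\qquad DX_2/\lambda^3\prec_2\epsilon_2\mathcal E(1+w_+).\tag{17}$$

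*Step 5: all remaining orders.* Let $Q_i=X_i+X_i^\dagger$ and $Q_r=Q-Q_1-Q_2$. Equation (7) gives

$$i\partial_wQ_r=[H_0+G,Q_r]+[G_{+-}+G_{-+},Q_1]+[G,Q_2].$$

The first term generates a unitary conjugation, which preserves $\|\cdot\|_2$. The second is bounded by Step 2 and (16), and the third by Step 1 and (17). Duhamel's formula gives, at every $w$,

$$\|Q_r\|_2\le C\mathcal E\int_{-\infty}^{\infty}\frac{\epsilon_1\epsilon_2+\epsilon_2^2(1+w'_+)}{\langle w'\rangle^3}\,dw'\le C\epsilon^2\mathcal E .$$

*Step 6: cancellation of the odd term.* Expand $X_1/\lambda^2$ and $X_2/\lambda^3$ about $\lambda=0$, using (16) and (17). In Hilbert–Schmidt norm,

$$X|_{\lambda=\pm1}=X_B\pm X'+O(\epsilon^2\mathcal E),\qquad\|X_B\|_2\le C\mathcal E,\qquad\|X'\|_2\le C\epsilon\mathcal E,$$

where $X_B$ is the Born amplitude. Since $K(-\mathbf P,\lambda)=\sigma_3K(\mathbf P,-\lambda)\sigma_3$, reversing $\mathbf P$ is equivalent to reversing $\lambda$. The interference of $X_B$ with $X'$ therefore cancels in $\bar n$. By the Cauchy–Schwarz inequality, the other terms of $\bar n-n_B$ have integrated modulus at most $C\epsilon^2\mathcal E^2$. ∎

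To pass to the cross section, use $\Gamma\le1$, $d^2b_i=2\pi\rho_id\rho_i$ and $\epsilon^2\le2(\epsilon_1^2+\epsilon_2^2)$. The integral of (12) is bounded by a multiple of

$$\frac{(Z\alpha)^6}{m_*^6}\int_R^\infty\frac{d\rho_1}{\rho_1^3}\int_R^\infty\frac{d\rho_2}{\rho_2}\ln\Big(1+\frac{4\gamma^2}{m_T^2R\rho_2}\Big).$$

Hence, whenever $2Z\alpha/(m_*R)\le\epsilon_0$,

$$\int dy_1dy_2\left|\frac{d(\bar\sigma-\sigma_B)}{d^2P\,dy_1dy_2}\right|\le C\,\frac{(Z\alpha)^6}{m_*^6R^2}\,\ln^2\Big(2+\frac{\gamma}{m_TR}\Big).\tag{18}$$

For $a_\ell=0$ and $\gamma\gg m_TR$, the Born cross section in a fixed rapidity window is of order $(Z\alpha)^4m_T^{-4}\ln^2(\gamma/m_TR)$. The relative correction is thus of order $(Z\alpha/m_TR)^2$ and does not grow with the beam energy. Smallness of $Z\alpha$ itself is not required.

### 2.4. Closed form for thin fields

For $k_i\rho_i\ll\gamma$, the potentials reduce to steps at $u=0$ and $w=0$. This problem can be solved for kicks of any size.

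Let $K_{\pm\pm}$ and $\kappa_{\pm\pm}$ be the constant values in the four quadrants, labelled by the signs of $u$ and $w$. Thus $\mathbf A_1=\boldsymbol\Delta_1$ if the first sign is negative, and $\mathbf A_2=\boldsymbol\Delta_2$ if the second is negative. Otherwise the potentials vanish.

By (5), $\psi_+$ is continuous at $w=0$. For $s\gtrless0$, the function $f$ therefore jumps according to

$$f(s)\to T_\pm f(|T_\pm|^2s),\qquad T_\pm=K_{\pm+}^{-1}K_{\pm-},$$

where $|T|$ is the matrix norm. The map with $T_-$, applied on the whole line, leaves the vacuum unchanged and can be factored out. What remains is $f(s)\to Wf(|W|^2s)$ for $s>0$ and the identity for $s<0$, with

$$W=K_{++}^{-1}K_{+-}K_{--}^{-1}K_{-+}.\tag{19}$$

This is a positive multiple of an $SU(2)$ matrix. Its eigenvalues are $e^{-\zeta\pm i\vartheta}$, where

$$\zeta=\ln\frac{\kappa_{++}\kappa_{--}}{\kappa_{+-}\kappa_{-+}},\qquad\cos\vartheta=\tfrac12e^{\zeta}\,\mathrm{tr}\,W .\tag{20}$$

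The kernel of $\Pi$ changes only when its arguments have opposite signs. In the eigenspace with $+\vartheta$, and for $s,s'>0$,

$$Q(s,-s')=Q(-s',s)^*=\frac i{2\pi}\Big[\frac{e^{i\vartheta}}{e^{-\zeta}s+e^{\zeta}s'}-\frac1{s+s'}\Big].$$

Writing the denominator as a Laplace integral gives

$$\int_0^\infty\!\!\int_0^\infty\frac{e^{i\nu s-i\nu's'}\,ds\,ds'}{e^{-\zeta}s+e^\zeta s'}=\int_0^\infty\frac{dv}{(v-i\nu e^{\zeta})(v+i\nu'e^{-\zeta})}=\frac{g(\zeta+y)}{2\sqrt{\nu\nu'}},$$

where $g(y)=(\pi+2iy)/\cosh y$. The other quadrant gives the same integral with $y\to-y$. Evolution at $w>0$ only multiplies $X$ by a phase, so (8) becomes

$$\boxed{\,n=\frac1{256\pi^6}\sum_\pm\Big|e^{\pm i\vartheta}g(\zeta+y)-e^{\mp i\vartheta}g(\zeta-y)-g(y)+g(-y)\Big|^2\,}\tag{21}$$

Equation (21) holds to all orders in both nuclear charges and in $a_\ell$.

It is even in $\vartheta$, and it is even in $\zeta$ because $g(y)^*=g(-y)$. Its quadratic term is (11) with $(\zeta,\vartheta)$ in place of $(\zeta_B,\vartheta_B)$. Since $W=1$ when either kick vanishes, the remainder at fixed $y$ is $O(\Delta_1^4\Delta_2^4)$.

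### 2.5. Leading correction and photon polarization effects

Now take $a_\ell=0$. Substituting $K_{+-}=K_{--}-\boldsymbol\sigma\cdot\boldsymbol\Delta_1$ and $K_{-+}=K_{--}-\boldsymbol\sigma\cdot\boldsymbol\Delta_2$ in (19) gives

$$W-1=K_{++}^{-1}(\boldsymbol\sigma\cdot\boldsymbol\Delta_1)K_{--}^{-1}(\boldsymbol\sigma\cdot\boldsymbol\Delta_2).$$

Taking determinants,

$$S\equiv2(\cosh\zeta-\cos\vartheta)=\frac{\Delta_1^2\Delta_2^2}{\kappa_{++}\kappa_{+-}\kappa_{-+}\kappa_{--}}.\tag{22}$$

Through sixth order in the kicks, we thus have $32\pi^4\cosh^2y\;n=S-\zeta^2/\cosh^2y$.

Let $\eta=P^2/m_T^2$, $\mu=m^2/m_T^2$ and $L=\ln m_T$. Let $d_i$ be the derivative with respect to $\mathbf P$ along the unit vector of $\boldsymbol\Delta_i$, and let $\theta_i$ be the angle between that vector and $\mathbf P$. Then $\phi=\theta_1-\theta_2$ is the angle between the photon polarizations. From (20),

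$$\zeta=\Delta_1\Delta_2\,d_1d_2\Big[1+\frac{\Delta_1d_1+\Delta_2d_2}2+\frac{\Delta_1^2d_1^2+\Delta_2^2d_2^2}6+\frac{\Delta_1\Delta_2d_1d_2}4+\dots\Big]L .$$

In units $m_T=1$, the required derivatives are the following and their images under $1\leftrightarrow2$:

$$\begin{aligned}
d_1d_2L&=\mu\cos\phi-\eta\cos(\theta_1+\theta_2),\\
d_1^2d_2L&=2\sqrt\eta\,\big[\eta\cos(2\theta_1+\theta_2)-\mu\cos(2\theta_1-\theta_2)-2\mu\cos\theta_2\big],\\
d_1^3d_2L&=-6\eta^2\cos(3\theta_1+\theta_2)+6\eta\mu\big[\cos(3\theta_1-\theta_2)+3\cos(\theta_1+\theta_2)\big]+6\mu(2\eta-\mu)\cos\phi,\\
d_1^2d_2^2L&=-6\eta^2\cos(2\theta_1+2\theta_2)+12\eta\mu(\cos2\theta_1+\cos2\theta_2)+\mu(2\eta-\mu)(4+2\cos2\phi).
\end{aligned}$$

We average over the azimuth of $\mathbf P$. The averages of $\partial_aL\,\partial_bL$ and $\partial_a\partial_bL$ are $\eta\delta_{ab}/2$ and $\mu\delta_{ab}$, so (22) averages to

$$\Delta_1^2\Delta_2^2\big[1+(\eta-\mu)(\Delta_1^2+\Delta_2^2)+(2\eta-\mu)\Delta_1\Delta_2\cos\phi+\dots\big].$$

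Squaring $\zeta$ and averaging in the same way gives

$$n_{\rm av}=\frac{\Delta_1^2\Delta_2^2}{32\pi^4m_T^4\cosh^2y}\Big[c_0+\frac{(\Delta_1^2+\Delta_2^2)\,c_1+\Delta_1\Delta_2\,c_2}{m_T^2}+O(\epsilon^4)\Big],\tag{23}$$

where

$$\begin{aligned}
c_0&=1-\frac{\frac12\eta^2+\mu^2\cos^2\phi}{\cosh^2y},\\
c_1&=\eta-\mu-\frac{\frac12\eta^3-3\eta^2\mu+\frac92\eta\mu^2-\mu^3-\mu(\eta^2-4\eta\mu+\mu^2)\cos2\phi}{\cosh^2y},\\
c_2&=(2\eta-\mu)\cos\phi-\frac{(\eta^3-6\eta^2\mu+13\eta\mu^2-\frac52\mu^3)\cos\phi+(2\eta\mu^2-\frac12\mu^3)\cos3\phi}{\cosh^2y}.
\end{aligned}$$

The coefficient $c_2$ multiplies the third power of each nuclear charge. It has no counterpart in photoproduction on one nucleus.

Two cases are particularly simple. For $P\gg m$ we have $c_1=c_0$ and $c_2=2c_0\cos\phi$, so the relative correction is

$$\delta=+\frac{|\boldsymbol\Delta_1+\boldsymbol\Delta_2|^2}{P^2}.\tag{24}$$

For the yield without cuts, integration over $y$ replaces $1/\cosh^2y$ inside the $c_i$ by $2/3$, and $d^2P/m_T^4$ becomes $\pi\,d\eta/m^2$. The integrals of $c_0$, $\mu c_1$ and $\mu c_2$ over $0<\eta<1$ are $(7-\cos2\phi)/9$, $-(6-\cos2\phi)/45$ and $0$. Hence

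$$\delta=-\frac{6-\cos2\phi}{5(7-\cos2\phi)}\;\frac{\Delta_1^2+\Delta_2^2}{m^2}.\tag{25}$$

### 2.6. Comparison with ATLAS results and earlier calculations

In Pb–Pb collisions at 5.02 TeV, $\gamma/R\simeq75$ GeV, well above the typical photon energy. The sixth-order terms in (23) fall as $b_i^{-4}$ or $b_i^{-3}$ with the distance from any nucleus that supplies extra photons. They are therefore collected at $b_i\sim R$, where that pulse is thin.

A nucleus that supplies only one photon enters the amplitude linearly. By (10) and the symmetry between the nuclei, its thickness is included exactly by $\Delta_i\to\hat\Delta_i$. To leading order in $k_iR/\gamma$, the correction to the cross section is thus the Born-weighted average of (24) or (25).

For a uniform sphere, $\Delta=(2Z\alpha/b)\,[1-(1-b^2/R^2)^{3/2}]$ at $b<R$. Its maximum is $1.02\times2Z\alpha/R$, which is 34 MeV for lead with $R=7.1$ fm. Using this maximum for both nuclei gives, for any $\Gamma$:

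| Observable | Leading Coulomb correction |
|---|---|
| Dimuons with $p_T>4$ GeV | $0\le\delta\le2.9\times10^{-4}$ |
| Total ditau cross section | $-1.3\times10^{-4}\le\delta\le0$ |

Multiphoton exchange therefore does not explain the excess of the Born prediction over the ATLAS dimuon data. The correction has the wrong sign and is several hundred times too small.

The large suppression in [10, 11] can be traced to the order of two operations. Those papers Fourier transform $e^{-i\chi}-1$, where $\chi$ is the eikonal phase of a *point* charge, and multiply by the nuclear form factor afterwards. The associated field is $e^{-i\chi}\nabla\chi$, whose modulus equals the Born value. For a smooth charge, Parseval's identity shows that the phase cannot change the integrated flux. For a point charge, the phase moves strength to very large photon transverse momenta, and a form factor applied afterwards discards that strength. The delicacy of the point-charge integral was pointed out in [17].

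## 3. Use in event generation

The closed form can be added to a generator such as Upcgen as follows:

- Tabulate $\Delta(b)$ and $\hat\Delta(k,b)$ from the existing photon flux.
- Choose $\mathbf b_1$, $\mathbf b_2$, $\mathbf P$, $y_1$ and $y_2$.
- Form the $2\times2$ matrix (19) for the desired $a_\ell$ and evaluate $n$ from (21).
- Assign the point the density $\Gamma\,n\,\hat\Delta_1^2\hat\Delta_2^2/(\Delta_1^2\Delta_2^2)$.

This density is non-negative and requires no integration over the extra photons. Its lowest order equals the Born result at every photon energy. Within (4), it becomes exact when each pulse is either thin or weak.

## 4. Description of test cases

**Breit–Wheeler limit.** For $a_\ell=0$, dividing (11) by the two fluxes gives

$$\frac{d\hat\sigma}{d\hat t}=\frac{8\pi\alpha^2}{\hat s^2}\Big[\cosh^2y-(\cos\phi-2\eta\cos\theta_1\cos\theta_2)^2\Big].$$

This is the known cross section for linearly polarized photons. Let $\beta$ and $z$ be the lepton velocity and polar cosine in the pair frame, so that $\tanh y=\beta z$. The azimuthal average at $\phi=0$ reproduces $d\sigma_\parallel/dz$ of [3]. At $\phi=\pi/2$ it gives

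$$\frac{d\sigma_\perp}{dz}=\frac{2\pi\alpha^2\beta}{\hat s}\,\frac{2-2z^2\beta^2-(1-z^2)^2\beta^4}{(1-z^2\beta^2)^2}.$$

The numerator in the preprint of [3] differs from this, apparently through a misprint. The form above has the correct unpolarized average.

**Anomalous magnetic moment.** At $\mathbf P=0$ and $\phi=\pi/2$, the bilinear term of (19) gives $\zeta=0$ and $\vartheta=(1+2a_\ell+a_\ell^2/2)\Delta_1\Delta_2/m^2$. The threshold cross section is then proportional to $(1+2a_\ell+a_\ell^2/2)^2$. This agrees with Powell's Compton formula [18] after crossing.

**Photoproduction on one nucleus.** Letting $\Delta_2\to0$ and averaging the yields behind (25) over $\phi$ gives $\delta=-\frac6{35}\Delta_1^2/m^2$. For a monopole form factor with scale $\Lambda$, the kick is $\Delta_1=2Z\alpha[1/b-\Lambda K_1(\Lambda b)]$, where $K_1$ is the modified Bessel function. The correction to the photoproduction cross section is then

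$$-\frac{28Z^2\alpha^3}{9m^2}\cdot\frac{12}{35}\Big(\frac{\Lambda}{2m}\Big)^2(Z\alpha)^2\,c,\qquad c=8\int_0^\infty v\,\Big[\frac1v-K_1(v)\Big]^4dv .$$

Simpson's rule, applied by hand to standard values of $K_1$, gives $c\simeq0.93$. The result of Ivanov and Melnikov [7], as quoted in Eqs. (54)–(55) of [8], has the same form with $c=0.92$. Their calculation keeps the transverse dependence of the field, so this agreement also tests the approximation of Section 2.1 beyond Born order.

## 5. Summary and outlook

The two-photon cross section used in Upcgen and its successors has been extended to any number of photons from both nuclei. Within the equivalent photon approximation, the sum of the extra terms obeys (12) at any pulse thickness. For thin fields it is given in closed form by (21), for arbitrary $a_\ell$. The leading correction for LHC dimuons and ditaus is at most a few parts in $10^4$. This supports the estimates of [8, 9] and contradicts the overall suppression reported in [10, 11].

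Several limitations remain. The constants in (12) were not evaluated, so the numerical values rest on the leading order in $k_iR/\gamma$. Transverse gradients were controlled by power counting and by the comparison with [7], without a rigorous bound. The calculation does not describe the shape of the pair transverse momentum spectrum, or soft electron pairs with $m_TR\lesssim1$. Radiative corrections of order $\alpha$ and nuclear dissociation are separate effects and must still be included [5, 6].
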